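\documentclass[leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\D{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Existence of moving dislocations\\ for the Frenkel-Kontorova model without friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the undamped Frenkel-Kontorova chain
$\ddot u_i=\kappa(u_{i+1}+u_{i-1}-2u_i)-\sin u_i+\sigma$
carries a steadily moving dislocation for every force $\sigma$ with $7/\kappa\le\sigma<0.2172\ldots$ The chain is at rest ahead of the dislocation. Behind it, a wake of lattice waves carries away the released energy. We also treat general smooth double-well potentials $W$, as soon as the coupling $\kappa$ exceeds the maximum of $|W''|$ on the relevant interval. In that case every velocity in an explicit subsonic range is attained, and large forces drive supersonic fronts. The profile is unique at given force and velocity, and the wake is asymptotically periodic when the force is small. The proofs use an exact fourth-order differential equation for a local average of the profile, and two energy inequalities which take the place of the comparison principle.
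\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper deals with the Frenkel-Kontorova (F-K) model in its original, conservative form: a chain of massive particles, coupled by springs and lying in a periodic potential, with no friction (see \cite{BK}). When a constant force pushes a dislocation along such a chain, energy is released at every site, and it can only be removed by the emission of lattice waves. Our aim is to prove that steady motions of this kind exist, for the sinusoidal potential and for general smooth double wells.

When friction is strong, the chain has a comparison principle and its traveling waves are well understood. The massless case is treated in \cite{Z,MP,AFM}. Forcadel, Ghorbel and Walha \cite{FGW}, whose paper is the starting point of this one, allow a mass which is small compared with the friction. Without friction there is no comparison principle, and the profile need not even have a limit behind the front. In 1965, Atkinson and Cabrera \cite{AC} replaced the potential by arcs of parabolas and solved the resulting problem by Fourier transform. They found radiating dislocations, a \emph{kinetic relation} between force and velocity, and supersonic motion at large force (see also \cite{KT,RV}). For smooth potentials such waves are known from numerical work \cite{PK,CB}, and the lack of analytical results is pointed out in \cite{RV}.

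The closest existence theorems are of three kinds. The first concerns piecewise quadratic potentials \cite{KZ2} and small perturbations of them, treated by Buffoni, Schwetlick and Zimmer \cite{BSZ1,BSZ2} (see \cite{HMSZ} for chains with bistable springs). The second gives, by minimization, supersonic waves joining two unstable states of the unforced chain \cite{KZ1}. The third uses center manifolds \cite{IK}. In particular, Iooss and Pelinovsky \cite{IP} reduce the unforced problem to a fourth-order equation near the sonic continuum limit, and obtain kinks with oscillating tails under generic assumptions on that equation. We know of no earlier proof that a force drives a steadily moving dislocation in the frictionless chain with the sinusoidal potential, or with the quartic double well.

\subsection{The Frenkel-Kontorova model without friction}

Let $\kappa>0$ be the coupling and $\sigma\in(0,1)$ the force. The positions $u_i(t)$, $i\in\Z$, satisfy
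$$\frac{d^2u_i}{dt^2}=\kappa(u_{i+1}+u_{i-1}-2u_i)-V'(u_i),\qquad V(u)=-\cos u-\sigma u .$$
The speed of sound is $\sqrt\kappa$. A traveling wave $u_i(t)=\phi(i+ct)$ with $c>0$ corresponds to a $C^2$ solution of
\begin{equation}\label{tw}
c^2\phi''=\kappa\,\Delta\phi-V'(\phi),\qquad \Delta\phi(z)=\phi(z+1)+\phi(z-1)-2\phi(z).
\end{equation}
The potential has consecutive minima at $a=\arcsin\sigma$ and $d=a+2\pi$, separated by a maximum at $b=\pi-a$. The next maximum $V(b+2\pi)$ is higher than $V(a)$ exactly when $\sigma<\sigma_*$, where $\sigma_*=0.2172\ldots$ solves
$$2\sqrt{1-\sigma_*^2}=\sigma_*(3\pi-2\arcsin\sigma_*).$$
In this case there are two points $e_\pm$ with $b<e_-<d<e_+<b+2\pi$ and $V(e_\pm)=V(a)$. We call \emph{front} a solution of \eqref{tw} such that
\begin{equation}\label{front}
a\le\phi\le e_+\ \text{ on }\R,\qquad \phi(-\infty)=a,\qquad \liminf_{z\to+\infty}\phi(z)\ge e_- .
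\end{equation}
Thus each particle starts at rest in one well and ends up in the next one.

\begin{theo}[Moving dislocations for the F-K model]\label{th:FK}
Assume that $7/\kappa\le\sigma<\sigma_*$. Then \eqref{tw} has a front $\phi$ for some velocity $c$ with
$$\tfrac23\kappa<c^2<\kappa+\tfrac23\sqrt\kappa .$$
For this velocity the front is unique up to translation. Its wake does not decay:
$$\liminf_{z\to+\infty}\phi(z)<a+2\pi<\limsup_{z\to+\infty}\phi(z).$$
Moreover, there is an absolute constant $\sigma_0>0$ such that, if $\sigma\le\sigma_0$, then $\phi$ converges exponentially as $z\to+\infty$ to a nonconstant periodic solution of \eqref{tw}.
\end{theo}

\subsection{Main results for general potentials}

We now consider \eqref{tw} with other potentials. Fronts are still defined by \eqref{front} under the following assumption.

\paragraph{Assumption (A)}
\begin{itemize}
\item {\bf Two wells:} $V$ is $C^\infty$, and there are points $a<b<e_-\le d\le e_+$ such that $V'$ vanishes at $a,b,d$, is positive on $(a,b)\cup(d,e_+]$ and is negative on $(b,d)$. Moreover $V''(a)>0$ and $V(e_\pm)=V(a)$.
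\item {\bf Coupling:} $L:=\max_{[a,e_+]}|V''|\le\kappa$.
\end{itemize}

To state a kinetic relation we need a family $V(u)=W(u)-\sigma u$.

\paragraph{Assumption (B)}
\begin{itemize}
\item {\bf Double well:} $W$ is $C^\infty$ and has two minima of equal height. We have $W''<0$ on an interval $(\alpha_1,\alpha_2)$ and $W''>0$ outside its closure. Finally $W'(+\infty)>\bar\sigma:=W'(\alpha_1)$.
\item {\bf Coupling:} $\kappa>\max_I|W''|$, where $I$ is the smallest closed interval which contains the intervals $[a,e_+]$ of all the potentials $W(u)-\sigma u$, $0\le\sigma<\bar\sigma$.
\end{itemize}
Here $\bar\sigma$ is the force at which the first well disappears. Under (B), the potential $W(u)-\sigma u$ satisfies (A) for $0\le\sigma<\bar\sigma$. For the discrete $\phi^4$ model, $W(u)=\frac14(u^2-1)^2$, we have $I=[-1,\sqrt3]$ and (B) means $\kappa>8$.

\begin{theo}[Existence of fronts]\label{th:ex}
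Assume (B) and let $V(u)=W(u)-\sigma u$.
\begin{itemize}
\item[(a)] {\em Given velocity:} for every $c$ with $\frac23\kappa\le c^2\le\kappa$, there is a front of velocity $c$ for some force $\sigma\in[0,\bar\sigma)$.
\item[(b)] {\em Given force:} there is a constant $C_W$, depending only on $W$, such that for every force with $C_W/\kappa\le\sigma<\bar\sigma$ there is a front with $c^2>\frac23\kappa$.
\item[(c)] {\em Supersonic fronts:} for every $\sigma<\bar\sigma$ close enough to $\bar\sigma$, there is a front with $c^2>\kappa$.
\end{itemize}
\end{theo}

The next result applies to all fronts, however they are constructed.

\begin{theo}[Velocity, profile and wake]\label{th:pr}
Assume (A) and let $\phi$ be a front of velocity $c$.
\begin{itemize}
\item[(a)] {\em Bound on the velocity:} $c^2<\kappa+\frac23\sqrt{\kappa L}$.
\item[(b)] {\em Uniqueness of the profile:} if $c^2\ge\frac23\kappa$, every front of velocity $c$ is a translate of $\phi$.
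\item[(c)] {\em Persistence of the wake:} if $V(d)<V(a)$, then $\liminf_{+\infty}\phi<d<\limsup_{+\infty}\phi$.
\item[(d)] {\em Periodicity of the wake:} there is an absolute constant $\delta_0>0$ with the following property. If $V(d)<V(a)$, $c^2\ge\frac23\kappa$ and $|V''-V''(d)|\le\delta_0V''(d)$ on $[e_-,e_+]$, then $\phi$ converges exponentially as $z\to+\infty$ to a nonconstant periodic solution of \eqref{tw}.
\end{itemize}
\end{theo}

\begin{rem}
The numerical constants are not claimed to be optimal. Weak coupling, slow fronts, stability, and uniqueness of the velocity at a given force are not addressed. The value $\sigma=0$ is not excluded in Theorem \ref{th:ex}(a); it corresponds to a kink without radiation.
\end{rem}

The existence proof is modeled on topological shooting for the equation $u''''+\lambda u''=V'(u)$, in the style of Peletier and Troy \cite{PT}. For that equation, the energy identity shows that an orbit issued from $a$ can only turn where $V\le V(a)$. The main work is to find substitutes for this fact on the lattice, without passing to a continuum limit. We show that a suitable local average $X$ of $\phi$ satisfies exactly $X''''+\lambda X''=RV'(\phi)$, and that $X$ cannot turn at the top of the barrier (Lemma \ref{lem:bar}). A second inequality then confines $\phi$ itself (Proposition \ref{pro:conf}). The use of exponentially weighted norms is borrowed from center manifold theory, as in \cite{IK,IP}.

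\subsection{Organization of the paper}

Section \ref{sec:2} contains the linear estimates, the equation for the averaged profile and the conservation of energy. Fronts are constructed in Section \ref{sec:3}. The bound on the velocity and the uniqueness of the profile are proved in Section \ref{sec:4}, and the wake is studied in Section \ref{sec:5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{sec:2}

We first truncate the potential. We then study the linear part of the equation, introduce the averaged profile, and write the conservation of energy in two ways.

Dividing $c^2$ and $V$ by $\kappa$, we write \eqref{tw} in the rest of the paper as
\begin{equation}\label{eq}
\D\phi:=\Delta\phi-c^2\phi''=V'(\phi).
\end{equation}
We denote by $\|\cdot\|$ the norm of $L^2(\R)$, and by $\hat h(p)=\int_\R e^{-pz}h(z)\,dz$ the Laplace transform. Plancherel's formula reads $\|e^{-\gamma z}h\|^2=\frac1{2\pi}\int|\hat h(\gamma+i\xi)|^2d\xi$. We set $\Lambda(z)=(1-|z|)_+$, so that $\Delta\phi=(\Lambda*\phi)''$.

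\subsection{Truncation of the potential}\label{sub:tr}

In Sections \ref{sec:2} and \ref{sec:3} we work under the following assumption.

\paragraph{Assumption ($\tilde A$)} The function $V'$ is bounded and $L$-Lipschitz on $\R$, with $L\le1$. It is negative on $(-\infty,a)\cup(b,d)$ and positive on $(a,b)\cup(d,+\infty)$, and $V(+\infty)=+\infty$. Near $a$, $V$ is $C^\infty$ with $V''(a)>0$.

\medskip
If $V(d)\le V(a)$, the points $e_\pm$ are defined as before. We use two families
$$V(u)=(\tilde W(u)-\sigma u)/\kappa,\qquad\sigma\in\mathcal I .$$

\emph{Double well.} Under (B), we take $\tilde W=W$ on a slightly larger interval $I'\supset I$, and we extend $\tilde W'$ continuously by constants. We choose $I'$ so that $|I'|\le|I|+1$ and $\max_{I'}|W''|\le\min(\kappa,2\max_I|W''|)$. We set $\mathcal I=(-\e,\bar\sigma)$ with $\e>0$ small.

\emph{Sinusoidal potential.} We take $\tilde W=-\cos$ on $[-\frac\pi2,u_*]$, where $u_*=3\pi-\arcsin\sigma_*$, and we extend $\tilde W'$ continuously by constants. We set $\mathcal I=(-\frac14,\sigma_*)$ and $L=1/\kappa$. The quantity $V(u_*)-V(a)$ is decreasing in $\sigma$ and vanishes at $\sigma_*$. Hence $e_+<u_*$ for $0\le\sigma<\sigma_*$.

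In both cases ($\tilde A$) holds for all $\sigma\in\mathcal I$. For $\sigma\ge0$ the potential is unchanged on $[a,e_+]$, so the truncated and original equations have the same fronts. Finally, $V(a)=V(d)$ at $\sigma=0$, and
\begin{equation}\label{depth}
\frac{d}{d\sigma}\big(V(a)-V(d)\big)=\frac{d-a}\kappa .
\end{equation}

\subsection{The symbol}

The symbol of $\D$ is
$$D(p)=2\cosh p-2-c^2p^2=p^2\big(\Sigma(p^2)-c^2\big),\qquad
\Sigma(q)=\sum_{j\ge0}\frac{2q^j}{(2j+2)!}=:1+qT(q).$$
Until the end of Section \ref{sec:3} we assume, unless otherwise stated, that $\frac23\le c^2\le\frac53$. We fix
$$\eta=\tfrac72,\qquad\rho(z)=e^{-\eta|z|}.$$
The function $\Sigma$ is increasing on $[-4.7,6.5]$, with $\Sigma(-4.7)<\frac23<\Sigma(-4.6)$ and $\Sigma(6.5)>\frac53$. We define $\lambda\in[-6.5,4.7]$ by $\Sigma(-\lambda)=c^2$, and we set
$$R=\frac1{T(-\lambda)},\qquad\tau=\frac{T'(-\lambda)}{\Sigma'(-\lambda)},\qquad\theta=1+\tau\lambda=\frac{T(-\lambda)}{\Sigma'(-\lambda)}.$$
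Note that $\lambda=R(1-c^2)$.

\begin{lem}[Zeros of the symbol]\label{lem:sym}
On the lines $\re p=\pm\eta$ we have $|D(p)|\ge2|p|\ge7$. In the strip $|\re p|\le\eta$, the zeros of $D$ are those of $p^2(p^2+\lambda)$, with the same multiplicities. For $0<\mu\le1$, the function $D-\mu$ has exactly four zeros in this strip. They are simple and of the form $\pm s$, $\pm i\omega$ with $s,\omega>0$.
\end{lem}

\begin{proof}
By symmetry we take $p=\eta+i\xi$ with $\xi\ge0$. The number $2\cosh p-2=e^p(1-e^{-p})^2$ has modulus $N=2\cosh\eta-2\cos\xi\in[31.14,35.15]$. With $r=N/|p|$ and $r'=c^2|p|$, we have
$$Z:=|p|\big(\Sigma(p^2)-c^2\big)=re^{i\varphi}-r',\qquad\big|\varphi-\xi+2\arctan(\xi/\eta)\big|\le0.061 .$$
We must show that $|Z|\ge2$. The function $\xi-2\arctan(\xi/\eta)$ is increasing, and we distinguish four ranges.
\begin{itemize}
\item If $\xi\le1.2$, then $|p|\le3.7$ and $r-r'\ge31.14/3.7-\frac53\cdot3.7>2$.
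\item If $1.2\le\xi\le8$, then $0.47\le\varphi\le2\pi-0.47$ and $|Z|\ge2\sqrt{rr'}\sin(\varphi/2)\ge9.1\sin(0.235)>2$.
\item If $8\le\xi\le8.2$, then $0.355\le2\pi-\varphi\le0.67$ and $|Z|\ge r'|\sin\varphi|\ge5.82\sin(0.355)>2$.
\item If $\xi\ge8.2$, then $|p|\ge8.9157$ and $r'-r\ge\frac23|p|-35.15/|p|>2$.
\end{itemize}
In the first range $|\varphi|<1$ and $r>r'$, so $Z\notin(-\infty,0]$. At $\xi=1.2$, $Z$ lies in the upper half-plane. In the other ranges $Z\notin[0,+\infty)$. Since $\Sigma(p^2)\to0$ at infinity in the strip, the argument of $Z$ goes from $0$ to $\pi$ as $\xi$ goes from $0$ to $+\infty$. By symmetry and the argument principle, $\Sigma(p^2)-c^2$ has exactly two zeros in the strip. They are $\pm\sqrt{-\lambda}$.

By Rouch\'e's theorem, $D-\mu$ also has four zeros in the strip. Since $D(0)=0$, $D(\eta)\ge7$ and $D(i\xi)\to+\infty$, two of them are real and two are imaginary.
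\end{proof}

Let $\Gamma$ be the inverse Laplace transform of $1/D$ on the line $\re p=\eta$. Plancherel's formula gives
\begin{equation}\label{Gamma}
\|e^{-\eta z}\,\Gamma*h\|\le\tfrac17\|e^{-\eta z}h\|,\qquad
\|e^{-\eta z}(\Gamma*h)'\|\le\tfrac12\|e^{-\eta z}h\|,\qquad
\|e^{-\eta z}\Gamma\|^2\le\tfrac1{28}.
\end{equation}
Since $L<7$, it follows that
\begin{equation}\label{uniq}
\text{two solutions of \eqref{eq} whose difference lies in $e^{\eta z}L^2$ are equal.}
\end{equation}

\begin{lem}[Size of the constants]\label{lem:cst}
We have
$$0<\tau\le\frac1{24},\qquad\frac\theta{2R}\ge\frac1{25},\qquad\frac\tau{2R}\ge\frac1{760},\qquad
\Big|\frac{1-\tau p^2}{p^2+\lambda}\Big|\le\frac4{23}\quad\text{for }\re p=\eta.$$
\end{lem}

\begin{proof}
Let $t=-\lambda/30\in[-0.157,0.217]$. At $q=-\lambda$,
$$12T=1+t+\tfrac{15}{28}t^2+\cdots,\quad360T'=1+\tfrac{15}{14}t+\tfrac{15}{28}t^2+\cdots,\quad12\Sigma'=1+2t+\tfrac{45}{28}t^2+\tfrac57t^3+\cdots.$$
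The coefficients are positive, and they decrease from the quadratic term on. Hence
$$12T\ge1+t,\qquad0\le360T'-1-\tfrac{15}{14}t\le t^2,\qquad0\le12\Sigma'-1-2t\le2t^2 .$$
On our interval of $t$ we have
$$\frac{1+\frac{15}{14}t+t^2}{1+2t}\le\frac54,\qquad\frac{(1+t)^2}{1+2t+2t^2}\ge0.966,\qquad\frac{1+\frac{15}{14}t}{1+t}\ge0.986 .$$
Since $\theta/R=T^2/\Sigma'$ and $\tau/R=TT'/\Sigma'$, the first three bounds follow. On the line $\re p=\eta$ we have $|p^2+\lambda|\ge\eta^2+\lambda\ge\frac{23}4$, because $\lambda\le\eta^2$. Therefore
$$\Big|\frac{1-\tau p^2}{p^2+\lambda}\Big|=\Big|\frac\theta{p^2+\lambda}-\tau\Big|\le2\tau+\frac{1-\tau\eta^2}{\eta^2+\lambda}\le2\tau+\frac{4-49\tau}{23}\le\frac4{23}.\qedhere$$
\end{proof}

\subsection{The averaged profile}

Let $E(z)=\sum_{j\ge0}(-\lambda)^jz^{2j+3}/(2j+3)!$. This odd function is nondecreasing and satisfies
$$E''+\lambda E=z,\qquad2E'(1)=c^2,\qquad2\int_0^1E=\frac1R,\qquad\widehat{E1_{z>0}}(p)=\frac1{p^2(p^2+\lambda)}.$$
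Hence $m(z)=R\,E((1-|z|)_+)$ is an even probability density, nonincreasing in $|z|$, and
$$m''+\lambda m=R(\Lambda-c^2\delta_{z=0}),\qquad\hat m(p)=\frac{R\,D(p)}{p^2(p^2+\lambda)}.$$
Given a solution $\phi$ of \eqref{eq}, we set
$$X=m*\phi,\qquad F=V'(\phi).$$
Then $X$ is $C^4$ and
\begin{equation}\label{ode}
X''+\lambda X=R(\Lambda*\phi-c^2\phi),\qquad X''''+\lambda X''=RF.
\end{equation}

To recover $\phi$ from $X$, we consider
\begin{equation}\label{G}
\hat G(p)=\frac1{D(p)}-\frac{R(1-\tau p^2)}{p^2(p^2+\lambda)}=\frac{1-(1-\tau p^2)\hat m(p)}{D(p)}.
\end{equation}
The last numerator is even. It vanishes at $p=0$, and also at $p^2=-\lambda$, where $\hat m=R\Sigma'(-\lambda)=1/\theta$. If $\lambda=0$ it vanishes to order four, since then $\tau=\frac1{30}$ and $\hat m=1+\frac{p^2}{30}+\cdots$. By Lemma \ref{lem:sym}, $\hat G$ is analytic and $O(|p|^{-2})$ in a strip $|\re p|\le\eta_1$ with $\eta_1>\eta$. It is therefore the transform of an even function $G$ with $G,G'\in e^{-\eta_1|z|}L^2$, with bounds uniform in $c$. Moreover
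\begin{equation}\label{GG}
\Gamma=G+R(E-\tau E'')1_{z>0}.
\end{equation}

We say that a solution of \eqref{eq} is \emph{admissible} if $\phi(-\infty)=a$ and $\phi=O(e^{\eta z})$ at $+\infty$. By the equation, $\phi'$ and $\phi''$ then tend to $0$ at $-\infty$ and are $O(e^{\eta z})$ at $+\infty$. The estimates below are stated at $z=0$ and apply at any point by translation. We set
$$f=\|\rho F\|,\qquad F_\pm=F1_{\pm z>0},\qquad f_\pm=\|\rho F_\pm\|.$$
These norms are finite because $F$ is bounded, and $f_+^2+f_-^2=f^2$.

\begin{lem}[Recovering the profile]\label{lem:rep}
An admissible solution satisfies
\begin{equation}\label{rep}
\phi=X-\tau X''+G*F .
\end{equation}
Let $X_0$ be the solution of $X_0''''+\lambda X_0''=0$ which has the same derivatives as $X$ at $0$, up to order three. Then
\begin{equation}\label{loc}
\|\rho\,(\phi-X_0+\tau X_0'')\|\le\frac{\sqrt2}7f,\qquad|G*F(0)|\le\frac f{\sqrt{14}}.
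\end{equation}
\end{lem}

\begin{proof}
By \eqref{G}, the distribution $m-\tau m''+\D G$ is the Dirac mass. We convolve it with $\phi$, which is allowed since $\eta_1>\eta$, and we get \eqref{rep}. Next, \eqref{ode} gives $X=X_0+R\int_0^zE(z-t)F(t)\,dt$. Using \eqref{GG}, and the fact that $G$ is even and $E$ is odd, we obtain
$$\phi-X_0+\tau X_0''=\Gamma*F_++\Gamma(-\,\cdot)*F_- .$$
Since $\rho\le e^{\pm\eta z}$, \eqref{Gamma} bounds the weighted norm of the right-hand side by $(f_++f_-)/7$. Its value at $0$ is $G*F(0)$, and by the Cauchy-Schwarz inequality this is at most $(f_++f_-)/\sqrt{28}$ in modulus. Finally $f_++f_-\le\sqrt2f$.
\end{proof}

\subsection{Conservation of energy}

The first form of the energy is classical (see \cite{BS} for a general account). We set
$$H=\frac{c^2}2\phi'^2+V(\phi)-Q,\qquad Q(z)=\iint_{z_1<z<z_2<z_1+1}\phi'(z_1)\phi'(z_2)\,dz_1dz_2 .$$
Since $Q'=\phi'\Delta\phi$, the function $H$ is constant along any solution of \eqref{eq}. It equals $V(a)$ if $\phi(-\infty)=a$. The second form involves $X$.

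\begin{lem}[Energy of the averaged profile]\label{lem:en}
For an admissible solution,
\begin{equation}\label{en}
V(a)=V(\phi)+K-J,\qquad K=\frac1R\Big(\frac\theta2X''^2+\frac\tau2X'''^2-X'X'''-\frac\lambda2X'^2\Big),
\end{equation}
where the remainder satisfies $|J(0)|\le f^2/4$.
\end{lem}

\begin{proof}
Let $J(z)=\iint_{z_1<z<z_2}G'(z_1-z_2)F(z_1)F(z_2)\,dz_1dz_2$. Since $G'$ is odd, $J'=F\,(G*F)'$. By \eqref{ode}, $K'=-(X'-\tau X''')F$. With \eqref{rep}, this shows that $V(\phi)+K-J$ is constant, and its limit at $-\infty$ is $V(a)$. Since $G=\Gamma$ on $(-\infty,0)$, we have $J(0)=\int F_-\,(\Gamma*F_+)'$. Hence $|J(0)|\le\frac12f_-f_+\le\frac14f^2$ by \eqref{Gamma}.
\end{proof}

For the particular velocity $c^2=\frac23$ we have $4.6\le\lambda\le4.7$, $R=3\lambda$ and $\theta\le1+\lambda/24<1.2$. We then also use the function $x=X+X''/\lambda$, for which
\begin{equation}\label{x}
x''=3F,\qquad K=\frac\theta{2R}\Big(X''^2+\frac{X'''^2}\lambda\Big)-\frac16x'^2 .
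\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of a front}\label{sec:3}

The first subsection contains the two energy inequalities. In the second one we construct the solution issued from $a$, and show that it returns, escapes or is a front. In the third one we find parameters for which it escapes and parameters for which it returns. The existence results follow in the last one.

\subsection{Energy barriers}

We set $V_*=V-0.49\,V'^2$.

\begin{lem}[Turning points of the average]\label{lem:bar}
Let $\phi$ be a nonconstant admissible solution.
\begin{itemize}
\item[(a)] We have $V_*(X)\le V(a)+CX'^2$ on $\R$, for an absolute constant $C$.
\item[(b)] If $c^2=\frac23$ and $x'(z)=0$, then the closed interval with endpoints $X(z)$ and $\phi(z)$ contains neither $a$ nor $b$.
\end{itemize}
\end{lem}

\begin{proof}
We work at $z=0$. We write $\alpha=X''(0)$, $\beta=X'''(0)$ and $\psi_0=X_0-\tau X_0''-X(0)$.

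\paragraph{Step 1: Bound on the force.}
For any level $u_0$ we have $|F|\le|V'(u_0)|+|\phi-u_0|$. Since $\|\rho\|=\eta^{-1/2}$, \eqref{loc} gives
$$\Big(1-\frac{\sqrt2}7\Big)f\le\eta^{-1/2}\big(|V'(u_0)|+|X(0)-u_0|\big)+\|\rho\psi_0\|.$$
Together with \eqref{rep}, this yields
\begin{equation}\label{fb}
f\le0.67\big(|V'(u_0)|+|X(0)-u_0|\big)+1.26\|\rho\psi_0\|,\qquad|\phi(0)-X(0)|\le\frac{|\alpha|}{24}+0.268f .
\end{equation}

\paragraph{Step 2: Proof of (a).}
Define $k\ge0$ by $k^2=(\theta\alpha^2+\tau\beta^2)/(2R)$. By Lemma \ref{lem:cst}, $k^2\ge\alpha^2/25+\beta^2/760$. Suppose first that $X'(0)=0$. The transform of $\psi_01_{z>0}$ is then
$$\frac{1-\tau p^2}{p^2+\lambda}\cdot\frac{\alpha p+\beta}{p^2},$$
and the second factor is the transform of $(\alpha+\beta z)1_{z>0}$. The same holds on $z<0$ by reflection. Lemma \ref{lem:cst} gives
\begin{equation}\label{psi0}
\|\rho\psi_0\|^2\le\Big(\frac4{23}\Big)^2\|\rho\,(\alpha+\beta z)\|^2=\Big(\frac4{23}\Big)^2\Big(\frac27\alpha^2+\frac4{343}\beta^2\Big)\le(0.52\,k)^2 .
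\end{equation}
In general $\psi_0$ contains the additional term $X'(0)z$. Let $j=|X'(0)|$, $g=|V'(X(0))|$ and $h=|\phi(0)-X(0)|$. By \eqref{fb} with $u_0=X(0)$,
$$f\le0.67g+0.66k+Cj,\qquad h\le0.18g+0.39k+Cj .$$
Since $V'$ is $1$-Lipschitz, \eqref{en} gives
\begin{align*}
V(a)&\ge V(X(0))-gh-\tfrac12h^2+K(0)-\tfrac14f^2\\
&\ge V(X(0))+k^2-\big(0.31g^2+0.7gk+0.19k^2\big)-Cj(g+k+j).
\end{align*}
As $0.7gk\le0.175g^2+0.7k^2$, this is at least $V(X(0))-0.485g^2+0.11k^2-Cj(g+k+j)$. Young's inequality gives (a).

\paragraph{Step 3: Proof of (b).}
Now $\beta=-\lambda X'(0)$. By \eqref{x}, $k^2:=K(0)\ge(\alpha^2+\lambda X'(0)^2)/25$. The even part of $\psi_0$ is estimated by \eqref{psi0} with $\beta$ replaced by $0$. Its odd part is $\theta X'(0)\sin(\sqrt\lambda z)/\sqrt\lambda$, whose squared weighted norm is at most $1.44\cdot\frac4{343}X'(0)^2$. So again $\|\rho\psi_0\|\le0.52k$.

Suppose that $u_0\in\{a,b\}$ lies between $X(0)$ and $\phi(0)$. By \eqref{fb}, both $|X(0)-u_0|$ and $|\phi(0)-u_0|$ are at most $0.21k+0.268f$, and $f\le0.67|X(0)-u_0|+0.66k$. Hence $f\le k$ and $|\phi(0)-u_0|\le k/2$. Then \eqref{en} gives $V(a)\ge V(u_0)+\frac58k^2$. Since $V(u_0)\ge V(a)$, we get $k=f=0$. Thus $F\equiv0$ and $\phi$ is constant, which is excluded.
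\end{proof}

The second inequality rests on the following sign property.

\begin{lem}[Sign of $Q$]\label{lem:Q}
Let $\psi\in C^2([-1,1])$ satisfy $\psi(0)=\psi'(0)=0$ and $w:=\psi''+\pi^2\psi\ge0$. Then the quantity $Q(0)$ associated with $\psi$ is nonpositive. It is negative if $w>0$.
\end{lem}

\begin{proof}
For $0\le t\le1$ we have $\psi'(\pm t)=\pm\int_0^t\cos(\pi(t-r))\,w(\pm r)\,dr$. Inserting this in the definition of $Q$, we find
$$Q(0)=-\iint_{r_1,r_2>0,\ r_1+r_2<1}w(-r_1)\,w(r_2)\,S(1-r_1-r_2)\,dr_1dr_2,$$
where
$$S(r)=\iint_{t_1,t_2>0,\ t_1+t_2<r}\cos(\pi t_1)\cos(\pi t_2)\,dt_1dt_2=\frac{r\sin(\pi r)}{2\pi}.$$
This is positive for $0<r<1$.
\end{proof}

\begin{pro}[Confinement of the profile]\label{pro:conf}
Let $\phi$ be a bounded solution of \eqref{eq} with $\phi(-\infty)=a$ and $X\ge b$ near $+\infty$. Then $V(d)\le V(a)$, $\phi$ is a front, and $\sup\phi\ge d$.
\end{pro}

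\begin{proof}
The translates of $\phi$ are relatively compact in $C^2_{loc}$. We call their limits \emph{limit profiles}. They solve \eqref{eq} with $H=V(a)$. Each of the numbers $\inf\phi$ and $\liminf_{+\infty}\phi$ is the minimum of some limit profile, and $\sup\phi$ is the maximum of one. We note that $\pi^2c^2>6$.

\paragraph{Step 1: Extrema at which the force has the right sign.}
Suppose that a limit profile $\tilde\phi$ has minimum $\tilde\phi(0)=u_0$ with $V'(u_0)\le0$. Then $\psi=\tilde\phi-u_0\ge0$ satisfies $V'(\tilde\phi)\le\psi$, so that
$$c^2(\psi''+\pi^2\psi)\ge\psi(z+1)+\psi(z-1)+(\pi^2c^2-3)\psi\ge0 .$$
By Lemma \ref{lem:Q}, $V(u_0)\le H=V(a)$. The same conclusion holds for a maximum $u_0$ with $V'(u_0)\ge0$.

\paragraph{Step 2: $\liminf_{+\infty}\phi\ge b$.}
Suppose that $u_0=\liminf_{+\infty}\phi<b$, and let $\delta=b-u_0$. There is a limit profile $u_0+\psi$ such that, on $\R$,
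$$\psi\ge\psi(0)=0,\qquad m*\psi\ge\delta,\qquad c^2\psi''\ge\Delta\psi-|\psi-\delta|.$$
We claim that $\psi''+\pi^2\psi>0$ everywhere. Lemma \ref{lem:Q} then gives $V(u_0)<V(a)$, which is impossible for $u_0<b$.

If the claim fails at $z$, then $\psi(z+1)+\psi(z-1)+4\psi(z)\le|\psi(z)-\delta|$. This forces $\psi(z)<\delta$ and
\begin{equation}\label{three}
\psi(z+1)+\psi(z-1)+5\psi(z)\le\delta .
\end{equation}
Let $A=\max_{[z-1,z+1]}\psi$, so that $A\ge\delta$. On this interval $-\psi''\le B:=\frac32(3A-\delta)$. Hence
$$\psi(z\pm t)\le(1-t)\psi(z)+t\psi(z\pm1)+\tfrac B2t(1-t),\qquad0\le t\le1 .$$
By \eqref{three} we get $A\le\delta+B/8$, that is $A\le\frac{13}7\delta$ and $B\le\frac{48}7\delta$. For $0<r\le1$, the mean of $\psi$ over $[z-r,z+r]$ is thus at most
$$\frac\delta4+B\Big(\frac r4-\frac{r^2}6\Big)\le\frac\delta4+\frac3{32}B\le\frac{25}{28}\delta .$$
Since $m$ is even and nonincreasing in $|z|$, the number $m*\psi(z)$ is an average of these means. This contradicts $m*\psi\ge\delta$.

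\paragraph{Step 3: Conclusion.}
The function $F$ is the second derivative of the bounded function $\Lambda*\phi-c^2\phi$. So it cannot stay away from zero near $+\infty$. With Step 2, this gives $u_0=\liminf_{+\infty}\phi\in[b,d]$. By Step 1, $V(u_0)\le V(a)$. Hence $V(d)\le V(a)$ and $u_0\ge e_-$. The same property of $F$ now gives $\sup\phi\ge d$, and Step 1 gives $\sup\phi\le e_+$. Step 1 also excludes $\inf\phi<a$.
\end{proof}

\subsection{The shooting problem}

We now take one of the two families of Subsection \ref{sub:tr}, with parameters $(c^2,\sigma)\in[\frac23,\frac53]\times\mathcal I$. Let $\mu=V''(a)$. On $(0,+\infty)$, the function $D$ is increasing wherever it is positive. So the equation $D=\mu$ has a single positive root $s$, and $s<\eta$.

\begin{lem}[The solution issued from $a$]\label{lem:orb}
There is an admissible solution with $\phi-a\sim e^{sz}$ and $\phi'\sim se^{sz}$ as $z\to-\infty$, locally uniformly in the parameters. It depends continuously on the parameters in $C^1_{loc}$.
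\end{lem}

\begin{proof}
Fix $N\ge1$ with $(N+1)s>\eta$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. We set
$$\phi_N=a+\chi\sum_{j=1}^Nb_je^{jsz},\qquad b_1=1,\qquad r=\D\phi_N-V'(\phi_N).$$
Since $D(js)\ne\mu$ for $j\ge2$, Taylor's formula at $a$ determines $b_2,\dots,b_N$ successively so that $r=O(e^{(N+1)sz})$ at $-\infty$. Also $r=0$ for $z\ge2$. By \eqref{Gamma}, the map
$$w\mapsto\Gamma*\big(V'(\phi_N+w)-V'(\phi_N)-r\big)$$
is a contraction of $e^{\eta z}L^2$ with constant $\frac17$. Its fixed point $w$ belongs to $e^{\eta z}H^2$, because $1/D=O(|p|^{-2})$. So $|w|+|w'|\le Ce^{\eta z}$, and $\phi=\phi_N+w$ is the required solution. It does not depend on $N$, by \eqref{uniq}. For fixed $w$ the map is continuous in the parameters, by dominated convergence. Hence the fixed point is continuous in $e^{\eta z}L^2$, and then in $e^{\eta z}H^2$.
\end{proof}

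In the rest of this section, $\phi$ denotes this solution.

\begin{pro}[Three alternatives]\label{pro:alt}
The average $X$ increases from $a$ until it crosses $b$ at some point $z_b$. Then exactly one of the following holds.
\begin{itemize}
\item {\em Return:} $X(z)=b$ for some $z>z_b$.
\item {\em Escape:} $X>b$ on $(z_b,+\infty)$ and $X(+\infty)=+\infty$.
\item {\em Trapping:} $X>b$ on $(z_b,+\infty)$, $V(d)\le V(a)$, and $\phi$ is a front.
\end{itemize}
The sets of parameters for which $\phi$ returns, and for which it escapes, are relatively open. If $\phi$ does not return, then $X>a$ on $\R$ and $\sup\phi\ge d$.
\end{pro}

\begin{proof}
For $u\in(a,b]$ we have $u-V'(u)\in[a,u]$. Hence $V(u)-\frac12V'(u)^2\ge V(u-V'(u))\ge V(a)$, and therefore $V_*>V(a)$ on $(a,b]$. Near $-\infty$ we have $X>a$ and $X'>0$. By Lemma \ref{lem:bar}(a), $X$ keeps increasing and reaches $b$ at a finite point. The same lemma shows that all zeros of $X-b$ are simple.

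Choose $\bar u>b$, locally independent of the parameters, such that $V_*\ge V(a)+1$ on $[\bar u,+\infty)$. If $X$ reaches $\bar u$, then from that point on $X'\ge C^{-1/2}$, and $X\to+\infty$. So if $\phi$ neither returns nor escapes, $X$ is bounded. Since $F$ is bounded, \eqref{ode} shows that $X$ is bounded in $C^4$, and \eqref{rep} shows that $\phi$ is bounded. Proposition \ref{pro:conf} then gives trapping and $\sup\phi\ge d$. In the case of escape, $\sup\phi=+\infty$.

Return means that $X(z)>b>X(z')$ for some $z<z'$, which is an open condition. Escape means that there is a point $z'$ such that $X(z')>\bar u$ and $X-b$ has exactly one zero in $(-\infty,z']$. Since this zero is simple, this condition is also open, by Lemma \ref{lem:orb}.
\end{proof}

\subsection{Criteria for escape and for return}

The first lemma holds for all $c>0$ and will be used again in Section \ref{sec:4}.

\begin{lem}[No fast fronts]\label{lem:fast}
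Suppose that a front $\tilde\phi$ satisfies $\tilde\phi-a=O(e^{s'z})$ at $-\infty$ for every $s'<s$. Then $c^2<1+\frac23\sqrt L$.
\end{lem}

\begin{proof}
Let $\gamma=2L^{1/4}\le2$ and suppose that $c^2\ge1+\frac23\sqrt L=1+\gamma^2/6$. We have $\Sigma(p^2)=\hat\Lambda(p)$, $\Lambda\ge0$ and $T(4)<\frac1{10}$. So on the line $\re p=\gamma$,
$$|\Sigma(p^2)|\le\Sigma(\gamma^2)\le1+\frac{\gamma^2}{10},\qquad|D(p)|\ge\frac{\gamma^4}{15}=\frac{16}{15}L .$$
Moreover $D(\gamma)<0$, so $\gamma<s$, and $\psi=\tilde\phi-a$ belongs to $e^{\gamma z}L^2$. Since $|\D\psi|\le L|\psi|$, Plancherel's formula gives $\psi=0$, a contradiction.
\end{proof}

\begin{lem}[Escape]\label{lem:esc}
The solution $\phi$ escapes if $\sigma<0$, and also if $c^2=\frac53$.
\end{lem}

\begin{proof}
If $\sigma<0$, then $a$ is the only global minimum of $V$, by \eqref{depth}. Since $V-\frac12V'^2\ge\min V$, we have $V_*>V(a)$ on $(a,+\infty)$. By Lemma \ref{lem:bar}(a), $X$ increases to $+\infty$. On the line $\{\frac53\}\times\mathcal I$, trapping is excluded by Lemma \ref{lem:fast}. This line is connected and contains parameters of escape, so it contains no parameter of return.
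\end{proof}

The next lemma says that, at velocity $c^2=\frac23$, radiation cannot absorb an energy much larger than $L^2$.

\begin{lem}[Return when the second well is deep]\label{lem:deep}
Let $c^2=\frac23$ and $\ell=d-a$. Let $\nu>0$ be such that $|V'|\le\frac54\nu L$ on $\R$. The solution $\phi$ returns if
\begin{equation}\label{crit}
V(a)-V(d)>L^2\Big(3\nu\ell+\frac{\ell^2}2\Big)+\frac{L^3}2(3\nu+\ell)^2 .
\end{equation}
\end{lem}

\begin{proof}
We set
$$y=-\frac\theta\lambda X'',\qquad h=\frac{|y|}L+0.18\nu,\qquad M=\frac16x'^2-V(x)+V(a),\qquad v(z)=\int_{-\infty}^z|x'| .$$
Near $-\infty$, the function $x'=3\int_{-\infty}^zF$ is positive and exponentially small. In particular $v$ is finite.

\paragraph{Step 1: Size of the oscillation.}
At every point $f\le\frac54\nu L\eta^{-1/2}$. Hence $|G*F|\le0.18\nu L$ and $|J|\le0.12\nu^2L^2$. Since $\phi=x+y+G*F$, we get $|\phi-x|\le Lh$. Moreover $\frac\theta{2R}X''^2=\frac\lambda{6\theta}y^2\ge0.64y^2$. By \eqref{en} and \eqref{x},
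\begin{equation}\label{Mlow}
M\ge0.64y^2+V(\phi)-V(x)-J\ge L^2\big(0.64h^2-1.5\nu h-0.12\nu^2\big).
\end{equation}
On the other hand, $M(-\infty)=0$ and $M'=(V'(\phi)-V'(x))x'\le L^2hv'$. We claim that
\begin{equation}\label{hM}
h<3\nu+v\qquad\text{and}\qquad M\le L^2\big(3\nu v+\tfrac12v^2\big)\qquad\text{on }\R.
\end{equation}
The first inequality holds near $-\infty$, and the second one holds as long as the first one does. At a first point where $h=3\nu+v$, the second inequality and \eqref{Mlow} would give
$$0.14v^2-0.66\nu v+1.14\nu^2\le0 .$$
This quadratic form is positive definite, so \eqref{hM} is proved.

\paragraph{Step 2: The first turning point of $x$.}
Suppose that $\phi$ does not return, so that $X>a$ and $\sup\phi\ge d$. Let $z_1\le+\infty$ be the first zero of $x'$. Before $z_1$ we have $v=x-a$, and as long as $x\le d$,
$$0\le\frac16x'^2\le\frac L2(d-x)^2+V(d)-V(a)+L^2\Big(3\nu\ell+\frac{\ell^2}2\Big).$$
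By \eqref{crit} and continuity, there is $\e>0$ such that $x\le d-L(3\nu+\ell)-\e$ up to $z_1$. Then $\phi\le d-\e$ up to $z_1$, by \eqref{hM}. So $z_1$ is finite.

At $z_1$ we have $3F=x''\le0$, so either $\phi(z_1)\le a$ or $\phi(z_1)\in[b,d)$. Lemma \ref{lem:bar}(b) excludes the first case, and shows in the second one that $\phi(z_1)>b$ and $X(z_1)>b$. In particular $x''(z_1)<0$.

\paragraph{Step 3: Getting a contradiction.}
Let $z_2\le+\infty$ be the next zero of $x'$. Between $z_1$ and $z_2$, the function $x$ decreases and $v\le\ell+x(z_1)-x$. Since $L\le1$,
$$\phi\le x+L(3\nu+v)\le x(z_1)+L(3\nu+\ell)\le d-\e .$$
So $z_2$ is finite. There $3F=x''\ge0$, whence $\phi(z_2)\le b$. But $X(z_2)>b$, because $\phi$ does not return. This contradicts Lemma \ref{lem:bar}(b).
\end{proof}

\begin{lem}[Return near the critical force]\label{lem:spin}
Assume (B). There is $\sigma_1<\bar\sigma$ such that $\phi$ returns whenever $\frac23\le c^2\le1$ and $\sigma_1\le\sigma<\bar\sigma$.
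\end{lem}

\begin{proof}
Otherwise there are parameters $\sigma_n\to\bar\sigma$ and $c_n\to c\le1$ whose solutions $\phi_n$ do not return. Since $\sup\phi_n\ge d_n>\alpha_2$, we can translate $\phi_n$ so that $\phi_n(0)=\alpha_2$ and $\phi_n\le\alpha_2$ on $(-\infty,0]$. We have $X_n>a_n$ on $\R$, with $a_n\to\alpha_1$, and $X_n\le\alpha_2$ on $(-\infty,-1]$. The forces $F_n$ are uniformly bounded. By \eqref{ode} and \eqref{rep}, $X_n$ is bounded in $C^4$ and $\phi_n$ is bounded in $C^1$ on every half-line $(-\infty,r]$.

A subsequence thus converges locally to a solution $\phi$ for the force $\bar\sigma$, bounded and Lipschitz on these half-lines. It satisfies $X\ge\alpha_1$, $\phi(0)=\alpha_2$, and $\phi\le\alpha_2$ on $(-\infty,0]$. On $(-\infty,\alpha_2]$ we now have $V'\le0$, with equality only at $\alpha_1$.

The function $P=X''+\lambda(X-\alpha_1)$ is bounded on $(-\infty,0]$, and $P''=RF\le0$ there. So $P$ is nonincreasing and $F$ is integrable on this half-line. Being Lipschitz, $F$ tends to $0$ at $-\infty$. Hence $\phi(-\infty)=\alpha_1$, and $P(-\infty)=0$ by \eqref{ode}. Thus $P\le0$ on $(-\infty,0]$. Since $\lambda\ge0$, we get $X''\le0$ there. A concave function with $X\ge\alpha_1=X(-\infty)$ is constant. So $F=0$ on $(-\infty,0]$, which contradicts $\phi(0)=\alpha_2$.
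\end{proof}

\subsection{Proof of the existence results}

By Proposition \ref{pro:alt}, any segment which joins a parameter of return to a parameter of escape contains, in its interior, a parameter for which $\phi$ is a front.

\begin{proof}[Proof of Theorem \ref{th:ex}]
For (a), we fix $c^2\in[\frac23,1]$. The solution escapes for $\sigma<0$ and returns for $\sigma=\sigma_1$, by Lemmas \ref{lem:esc} and \ref{lem:spin}. For (c), we fix $\sigma\in[\sigma_1,\bar\sigma)$. The solution returns for $c^2=1$ and escapes for $c^2=\frac53$.

For (b), we apply Lemma \ref{lem:deep} with $L=\max_{I'}|W''|/\kappa$ and $\nu=|I|+1$. The right-hand side of \eqref{crit} is at most $C/\kappa^2$, where $C$ depends only on $W$. By \eqref{depth}, the left-hand side is at least $\sigma(\alpha_2-\alpha_1)/\kappa$. So if $\sigma\ge C_W/\kappa$, with $C_W$ large enough, the solution returns for $c^2=\frac23$. It escapes for $c^2=\frac53$.
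\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{th:FK}]
Here $L=1/\kappa<\sigma_*/7<1/32$, $\ell=2\pi$, and we can take $\nu=1$. The right-hand side of \eqref{crit} is
$$L^2\Big(6\pi+2\pi^2+\frac L2(3+2\pi)^2\Big)<40L^2,$$
and the left-hand side is $2\pi\sigma L\ge14\pi L^2>43L^2$. So the solution returns for $c^2=\frac23$. It escapes for $c^2=\frac53$, and it is a front for some velocity in between.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bound on the velocity and uniqueness of the profile}\label{sec:4}

From now on we assume (A), normalized so that $\kappa=1$, and $\phi$ is any front. We first find its rate of decay at $-\infty$, by a Laplace transform argument of the kind used for monostable fronts (see \cite{CC}). We recall Landau's theorem \cite[Chapter II, Theorem 5b]{Wi}: the Laplace transform of a nonnegative function is singular at the real point of its line of convergence. As before, $\mu=V''(a)$ and $s$ is the positive root of $D=\mu$.

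\begin{lem}[Decay ahead of the front]\label{lem:dec}
For any velocity $c>0$, the function $\psi=\phi-a$ is $O(e^{s'z})$ at $-\infty$ for every $s'<s$.
\end{lem}

\begin{proof}
Let $P=\Lambda*\psi-c^2\psi$. Both $P$ and $P'$ vanish at $-\infty$, and $P''=F\ge\mu\psi/2\ge0$ near $-\infty$. So $\Psi(z)=\int_{-\infty}^z\psi$ is finite and $P(z)=\int_{-\infty}^z(z-t)F(t)\,dt$. For $z$ near $-\infty$ and $r>0$, we get
$$\frac{\mu r}2\Psi(z-r)\le P(z)\le\Psi(z+1)-c^2\psi(z).$$
Taking $r=4/\mu$, we see that $\Psi$ decays exponentially. We also see that $c^2\psi(z)\le\Psi(z+1)$.

Let $\gamma\in(0,+\infty]$ be the supremum of the real $p>0$ for which $\hat\psi(p)$ converges. Then $\Psi$, and hence $\psi$, is $O(e^{\gamma'z})$ for every $\gamma'<\gamma$. Since $F-\mu\psi=O(\psi^2)$, the right-hand side of
\begin{equation}\label{lap}
(D-\mu)\hat\psi=\widehat{F-\mu\psi}
\end{equation}
is analytic for $0<\re p<2\gamma$. If $\gamma<s$, then $D(\gamma)\ne\mu$ and $\hat\psi$ extends analytically to the point $\gamma$. This contradicts Landau's theorem.
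\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pr}(a) and (b)]
Part (a) follows from Lemmas \ref{lem:dec} and \ref{lem:fast}; the proof of the latter only uses $V$ on $[a,e_+]$.

For (b) we thus have $\frac23\le c^2\le\frac53$. By Lemma \ref{lem:sym}, the only zero of $D-\mu$ with $0<\re p\le\eta$ is $s$, and it is simple. We invert \eqref{lap} and move the line of integration across $s$, which is allowed since $1/(D-\mu)=O(|p|^{-2})$. We obtain
$$\phi-a=Ae^{sz}+O(e^{s_1z})\quad\text{at }-\infty,\qquad A\ge0,\quad s_1>s .$$
Suppose that $\phi_1$ and $\phi_2$ are fronts, or the constant $a$, with the same coefficient $A$. Their difference $w$ is bounded. At $-\infty$ it satisfies $w=O(e^{s_1z})$ and $(\D-\mu)w=O(e^{sz/2}|w|)$. Moving the line of integration again, we improve the exponent by $s/4$ at each step, until we reach the line $\re p=\eta$. So $w\in e^{\eta z}L^2$, and $w=0$ by \eqref{uniq}. In particular $A>0$ for every front. After a translation $A=1$, and (b) follows.
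\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The wake}\label{sec:5}

In this section $V(d)<V(a)$. We call \emph{wake profile} any limit of translates $\phi(\cdot+z_n)$ with $z_n\to+\infty$. A wake profile solves \eqref{eq}, takes its values in $[e_-,e_+]$, and has energy $H=V(a)$.

\begin{proof}[Proof of Theorem \ref{th:pr}(c)]
The only constant solution in $[e_-,e_+]$ is $d$, and its energy is $V(d)<V(a)$. So no wake profile is constant. If a wake profile $\tilde\phi$ stayed on one side of $d$, the bounded function $\Lambda*\tilde\phi-c^2\tilde\phi$ would be convex or concave, hence constant. Then $V'(\tilde\phi)\equiv0$ and $\tilde\phi\equiv d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pr}(d)]
Now let $\mu=V''(d)\in(0,1]$. Let $s,\omega$ be given by Lemma \ref{lem:sym} for this $\mu$, and let $\gamma=\frac12\min(s,\omega)$.

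\paragraph{Step 1: A bound for the symbol.}
We claim that $|D-\mu|\ge\delta_1\mu$ on the lines $\re p=\pm\gamma$, for an absolute constant $\delta_1>0$. Write
$$D(p)-\mu=(p^2-s^2)(p^2+\omega^2)\,n(p).$$
By Lemma \ref{lem:sym}, $n$ has no zero in the strip $|\re p|\le\eta$. This remains true for $\mu=0$, when the polynomial is $p^2(p^2+\lambda)$, and $n$ depends continuously on $(c^2,\mu)\in[\frac23,\frac53]\times[0,1]$. So $|n|$ is uniformly bounded above and below on bounded parts of the strip. For $p=\gamma+i\xi$ we have
$$|p^2-s^2|\ge\tfrac34s^2+\xi^2,\qquad|p^2+\omega^2|\ge\gamma\omega,\qquad|p^2+\omega^2|\ge\tfrac34\omega^2\ \text{ if }|\xi|\le\tfrac\omega2 .$$
Hence $|p^2-s^2||p^2+\omega^2|\ge s^2\omega^2/8=\mu/(8n(0))$. This proves the claim for bounded $\xi$. For large $|\xi|$ we have $|D-\mu|\ge1\ge\mu$. We set $\delta_0=\delta_1/4$.

\paragraph{Step 2: A solution which follows the wake.}
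Let $N(w)=V'(d+w)-\mu w$ for $d+w\in[e_--\e,e_+]$, extended continuously by constants. For $\e$ small, $N$ is bounded and has Lipschitz constant at most $\delta_1\mu/2$. We consider the equation
\begin{equation}\label{weq}
(\D-\mu)w=N(w).
\end{equation}
Let $w_0$ be a $C^2$ function equal to $0$ near $-\infty$ and to $\phi-d$ near $+\infty$. It solves \eqref{weq} up to an error with compact support. By Step 1, the contraction argument of Lemma \ref{lem:orb} applies in $e^{-\gamma z}L^2$. It gives a solution $w$ of \eqref{weq} with $|w-w_0|\le Ce^{-\gamma z}$ on $\R$.

\paragraph{Step 3: Reduction to two dimensions.}
Let $\tilde m=\omega^{-1}\sin(\omega(1-|z|)_+)-c^2\delta_{z=0}$. This even measure has transform $(D-\mu)/(p^2+\omega^2)$. If $w$ is any solution of \eqref{weq} with $w=O(e^{\gamma|z|})$, then $Y=\tilde m*w$ satisfies $Y''+\omega^2Y=N(w)$. For a suitable constant $B$, the function
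$$\frac1{D-\mu}-\frac B{p^2+\omega^2}$$
is analytic for $|\re p|<s$. The proof of Lemma \ref{lem:rep}, with this decomposition in place of \eqref{G}, gives
$$w=BY_0+\tilde\Gamma*\big(N(w)1_{z>0}\big)+\tilde\Gamma(-\,\cdot)*\big(N(w)1_{z<0}\big).$$
Here $Y_0=Y(0)\cos\omega z+Y'(0)\omega^{-1}\sin\omega z$, and $\tilde\Gamma$ is the inverse transform of $1/(D-\mu)$ on $\re p=\gamma$. If two such solutions $w_1,w_2$ have the same values $Y(0)$ and $Y'(0)$, then
$$\|e^{-\gamma|z|}(w_1-w_2)\|\le\frac{\sqrt2}{\delta_1\mu}\|e^{-\gamma|z|}(N(w_1)-N(w_2))\|\le\frac1{\sqrt2}\|e^{-\gamma|z|}(w_1-w_2)\|.$$
The middle term is finite, so $w_1=w_2$. Equation \eqref{weq} is invariant under translations and reflections. We deduce that $w$ is even about every zero of $Y'$.

\paragraph{Step 4: Conclusion.}
Let $w$ be the solution of Step 2. If $Y'$ had at most one zero, $Y$ would be monotone and bounded near $+\infty$. A limit of translates of $w$ at $+\infty$ would then have constant $Y$. By Step 3 it would be even about every point, hence constant. This is impossible, because adding $d$ to it gives a wake profile.

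So $w$ is even about two distinct points, and therefore periodic. Since $\phi-d-w=O(e^{-\gamma z})$ at $+\infty$, the function $d+w$ is a wake profile. It is thus a nonconstant periodic solution of \eqref{eq}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:FK}]
The potential $-\cos u-\sigma u$ satisfies (A) with $L=1$ and $V(d)<V(a)$. Parts (a), (b) and (c) of Theorem \ref{th:pr} give the upper bound on $c$, the uniqueness of the profile and the persistence of the wake. The points $d$ and $e_\pm$ do not depend on $\kappa$, and they tend to $2\pi$ as $\sigma\to0$. So part (d) applies when $\sigma$ is below an absolute constant $\sigma_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
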